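\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fpr}{\operatorname{fpr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Systems of imprimitivity]{Systems of imprimitivity for subgroups of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be an irreducible linear group over an arbitrary field, with a nonrefinable system of imprimitivity $\Gamma$. Korhonen and Li determined when $\Gamma$ is the only nonrefinable system, assuming that $G$ is a full wreath product. We assume only that the kernel of the action on $\Gamma$ acts on the components with pairwise distinct kernels. Then all nonrefinable systems have the same number of components, and $\Gamma$ fails to be unique exactly when $G$ also preserves a blockwise discrete Fourier transform of $\Gamma$. The assumption holds whenever some nonidentity element of $G$ is supported on fewer than $3b/5$ components, where $b$ is the least size greater than $1$ of a block of $G$ on $\Gamma$. The constant $3/5$ is best possible. For arbitrary $G$, we reduce the uniqueness problem to the case where the kernel is faithful on each component.
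\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V$ is a finite-dimensional vector space over a field $\F$, and $G \leq \GL(V)$ is irreducible, not necessarily finite. A \emph{system of imprimitivity} for $G$, or just a \emph{system}, is a set $\Gamma = \{W_\alpha : \alpha \in \Omega\}$ of $k > 1$ nonzero subspaces, permuted by $G$, such that
$$V = \bigoplus_{\alpha \in \Omega} W_\alpha.$$
The \emph{components} $W_\alpha$ are permuted transitively, so they have a common dimension $d$. One system \emph{refines} another if each component of the second is a sum of components of the first. A system is \emph{nonrefinable} if no other system refines it.

When is a nonrefinable system $\Gamma$ the only one? Korhonen and Li \cite[Theorem 1.1]{KL} answered this for $G = H \wr K$, with $H \leq \GL_d(\F)$ nontrivial, irreducible and primitive, and $K \leq S_k$ transitive. For these groups uniqueness fails precisely when $|H| = 2$ and $K$ has blocks of size $2$. A general imprimitive group is only a subgroup of such a wreath product, and these subgroups are the subject of this paper.

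Let $K$ be the group induced by $G$ on $\Omega$, let $M$ be the kernel of this action, and put
$$C_\alpha = \{ g \in M : g \text{ acts trivially on } W_\alpha \}.$$
We call $\Gamma$ \emph{separated} if the subgroups $C_\alpha$ are pairwise distinct. This is the case for $H \wr K$. If $K$ is primitive, it means only that $C_\alpha \neq 1$. For $B \subseteq \Omega$ we write $\Gamma_B = \{W_\alpha : \alpha \in B\}$ and $V_B = \bigoplus_{\alpha \in B} W_\alpha$, and we write $G_B$ for the setwise stabilizer of $B$. A \emph{block} is a block of $K$ on $\Omega$, where $\Omega$ itself is allowed.

The exceptions to uniqueness come from the following groups. Let $q = p^a > 1$, where $p \neq \operatorname{char} \F$ is a prime. Let $\zeta$ be a primitive $p$th root of unity, and let $U$ be a vector space over $\E = \F(\zeta)$ with $\dim_\F U = e$. Put $A = \F_p^a$, and let $\bigoplus_{x \in A} U v_x$ be a direct sum of $q$ copies of $U$. The \emph{Fourier group} $\Phi(q,e) \leq \GL_{qe}(\F)$ consists of the maps
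\begin{equation}\label{eq:phi}
u v_x \mapsto \zeta^{\lambda(x)} h(u)\, v_{\tau(x)},
\end{equation}
where $\lambda \in A^*$, $\tau \in \AGL(A)$, and $h \in \GL_\F(U)$ is $\E$-semilinear. We call $\{U v_x : x \in A\}$ its \emph{standard system}. We say that $\Gamma$ has \emph{Fourier type $q$} if, after a linear identification of $V$, we have
$$G \leq \Phi(q,d) \wr S_{k/q}$$
and $\Gamma$ is the union of the standard systems of the $k/q$ factors.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a separated nonrefinable system of imprimitivity for $G$.
\begin{enumerate}[\normalfont (i)]
\item Every nonrefinable system $\Delta$ for $G$ has exactly $k$ components. If $\Delta \neq \Gamma$, then there is a block $B$ with $|B| > 1$ such that, for each $\alpha \in B$, the group induced by $C_\alpha$ on $V_B$ has order $|B|$.
\item There is a nonrefinable system other than $\Gamma$ if and only if $\Gamma$ has Fourier type $q$ for some $q$.
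\end{enumerate}
\end{theorem}

The hypothesis can often be verified from a single element. The \emph{support} $\supp(g)$ of $g \in G$ is the set of $\alpha \in \Omega$ such that $g$ does not fix $W_\alpha$ pointwise. Let $m$ be the least size of the support of a nonidentity element of $G$, and let $b$ be the least size of a block with more than one point.

\begin{theorem}\label{thm:support}
Let $\Gamma$ be a system of imprimitivity for $G$, and suppose that $m < 3b/5$.
\begin{enumerate}[\normalfont (i)]
\item The system $\Gamma$ is separated.
\item If $\Gamma$ is nonrefinable, then it is the only nonrefinable system for $G$, except when $\operatorname{char} \F \neq 2$, $2m$ is a power of $2$, and $\Gamma$ has Fourier type $2m$.
\end{enumerate}
Both statements fail for groups with $m = 3b/5$ and $b$ arbitrarily large.
\end{theorem}

A full wreath product has $m = 1$, so it satisfies the inequality for every $K$. Our last theorem makes no assumption on $G$ beyond irreducibility.

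\begin{theorem}\label{thm:reduction}
Let $\Gamma$ be a nonrefinable system of imprimitivity for $G$. There is a nonrefinable system other than $\Gamma$ if and only if, for some block $B$ with $|B| > 1$, the group $G_0$ induced by $G_B$ on $V_B$ satisfies one of the following.
\begin{enumerate}[\normalfont (a)]
\item After a linear identification of $V_B$, the group $G_0$ lies in a Fourier group whose standard system is refined by $\Gamma_B$.
\item The kernel of the action of $G_0$ on $B$ is faithful on each component, and $G_0$ has a nonrefinable system other than $\Gamma_B$.
\end{enumerate}
\end{theorem}

We do not classify the groups in case (b). That problem contains the uniqueness problem for the imprimitive modules of the finite simple groups.

Some hypothesis is needed in Theorem \ref{thm:main}(i). Konjuh asserted that the number of components is an invariant of every irreducible group, and this was disproved in \cite[Example 2.1, Remark 2.2]{KL}. Positive results for characters of prime power degree of finite $p$-solvable groups are discussed by Lewis \cite{Lewis}. Uniqueness has also been studied for complex reflection groups \cite[Lemma 2.7]{Cohen}, and recently for quaternionic reflection groups of rank two \cite{Taylor, Waldron}. The two systems preserved by a Fourier group are the classical position and momentum decompositions for a finite Heisenberg group; the case $q = 2$, $e = 1$ accounts for \cite[Remark 3.3]{KL}.

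Section \ref{section:examples} contains the examples. Theorems \ref{thm:main} and \ref{thm:reduction} are proved in Section \ref{section:systems}. The proofs are elementary, and start by computing the fixed space of $C_\alpha$ in a second system, a use of Mackey's formula of a kind familiar from the theory of monomial characters. Theorem \ref{thm:support} is proved in Section \ref{section:support}. Its first part depends on the classification of finite simple groups, through work of Burness and Guralnick \cite{BG}. Section \ref{section:applications} gives some applications, and also describes the systems of $H \wr K$ when $H$ is imprimitive.

\section{Examples of nonuniqueness}\label{section:examples}

With the notation of \eqref{eq:phi}, put
$$Z_\mu = \Big\{ \sum_{x \in A} \zeta^{\mu(x)} u v_x : u \in U \Big\} \qquad (\mu \in A^*).$$
The matrix $(\zeta^{\mu(x)})$ is invertible over $\E$, so the whole space is the direct sum of the $Z_\mu$. We call $\{Z_\mu : \mu \in A^*\}$ the \emph{dual system}. Note that $Z_\mu \cap U v_x = 0$ for all $\mu$ and $x$.

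\begin{lemma}\label{lemma:fourier}
An invertible $\F$-linear map preserves both the standard system and the dual system if and only if it lies in $\Phi(q,e)$.
\end{lemma}

\begin{proof}
If $h \zeta h^{-1} = \zeta^c$, then the map \eqref{eq:phi} takes $Z_\mu$ to $Z_{\mu'}$, where $\mu'$ is the linear part of the affine function $(\lambda + c\mu) \circ \tau^{-1}$.

Conversely, let $g$ preserve both systems. Multiplying by maps $u v_x \mapsto u v_{x+y}$ and $u v_x \mapsto \zeta^{\lambda(x)} u v_x$, we may assume that $g$ stabilizes $U v_0$ and $Z_0$. Then $g(u v_x) = h(u) v_{\tau(x)}$ for some $h \in \GL_\F(U)$ and some permutation $\tau$ of $A$ fixing $0$. If $g Z_\mu = Z_{\mu'}$, then $h \zeta^{\mu(x)} = \zeta^{\mu'(\tau(x))} h$ for all $x$. Choosing $\mu$ and $x$ with $\mu(x) = 1$ gives $h \zeta h^{-1} = \zeta^c$ for some $c$, so $h$ is semilinear. It follows that $\mu' \circ \tau = c\mu$ is linear for every $\mu' \in A^*$, so $\tau$ is linear.
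\end{proof}

\begin{example}
Let $\F = \mathbb{C}$ and $G = \Phi(q,1)$, with its standard system. Then $C_x$ consists of the maps $v_y \mapsto \zeta^{\lambda(y-x)} v_y$ with $\lambda \in A^*$. These groups are pairwise distinct, so $G$ is irreducible and the system is separated. Thus every prime power $q$ occurs in Theorem \ref{thm:main}(ii). If $p = 2$, then $b = q$ and $m = q/2$, so every power of $2$ greater than $1$ occurs in Theorem \ref{thm:support}(ii).
\end{example}

The next example shows that the constant in Theorem \ref{thm:support} is optimal.

\begin{example}\label{example:sharp}
For each $r \geq 1$ there is an irreducible monomial group $G \leq \GL_{10^r}(\mathbb{C})$ whose system $\Gamma$ of coordinate lines has the following properties:
\begin{enumerate}[\normalfont (i)]
\item $b = 10^r$, and some element of $G$ has support of size $3b/5$;
\item $M = \{\pm 1\}$, so $\Gamma$ is not separated;
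\item there is a nonrefinable system other than $\Gamma$.
\end{enumerate}
\end{example}

\begin{proof}
First let $r = 1$. Take a nondegenerate quadratic form of minus type on $\F_3^4$, with polar form $(\ ,\ )$, and let $G$ be its group of similarities. There are $20$ nonzero singular vectors. Let $V$ be the space of complex functions $f$ on these vectors with $f(-u) = -f(u)$. This is a monomial $G$-module, with one line for each of the ten singular points.

An endomorphism of $V$ is given by a matrix $c(u,v)$ which is odd in each variable. If $u$ and $v \neq \pm u$ are nonzero singular vectors, then $(u,v) \neq 0$. Since $G$ contains a similarity with multiplier $-1$, Witt's theorem shows that $G$ is transitive on such pairs. Thus $K$ is $2$-transitive. Moreover, a $G$-invariant matrix satisfies $c(u,v) = c(u,-v) = -c(u,v)$ for $v \neq \pm u$, so it is scalar. Hence $V$ is irreducible.

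A nondegenerate hyperplane contains four singular points, so a reflection has support of size $6$. No proper subspace contains more than four singular points. An element of $M$ has all ten of them in its eigenspaces for $1$ and $-1$, so $M = \{\pm 1\}$.

The matrix $c(u,v) = (u,v)$, with entries read as the integers $0, \pm 1$, is not scalar and commutes with the isometry group, which has index $2$ in $G$. By Clifford's theorem, $G$ has a system with two components. Since $K$ is primitive, $\Gamma$ does not refine this system, and (iii) follows.

For general $r$, take the image of $G \wr S_r$ in $\GL(V^{\otimes r})$. It is irreducible, and it permutes the $10^r$ lines as the primitive group $K \wr S_r$ in product action, with kernel $\{\pm 1\}$. A reflection in one factor has support of size $6 \cdot 10^{r-1}$. There is also a system with $2^r$ components, which again is not refined by $\Gamma$.
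\end{proof}

\section{Systems of imprimitivity}\label{section:systems}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:reduction}. We use the following standard facts without comment; see \cite[\S 15]{Suprunenko}. The stabilizer $G_Z$ of a component $Z$ of a system $\Delta$ is irreducible on $Z$, and the refinements of $\Delta$ correspond to the direct decompositions of $Z$ preserved by $G_Z$. In particular, $\Delta$ is nonrefinable if and only if $G_Z$ is primitive on $Z$. Note also that a nontrivial normal subgroup of $G$ fixes no nonzero vector.

For $R \leq G$, an \emph{$R$-orbit sum} of $\Delta$ is the sum of the members of an $R$-orbit on $\Delta$. We call $R$ \emph{semiregular} on $\Delta$ if $R_Z = 1$ for all $Z \in \Delta$.

\begin{lemma}\label{lemma:basic}
Let $\Delta$ be a system for $G$ and let $Z \in \Delta$.
\begin{enumerate}[\normalfont (i)]
\item The fixed space of $R \leq G$ is the direct sum of its intersections with the $R$-orbit sums of $\Delta$. The projection to $Z$ maps the intersection with the orbit sum containing $Z$ isomorphically onto the fixed space of $R_Z$ on $Z$. In particular, if $R$ is semiregular on $\Delta$, then its fixed space has dimension $(\dim V)/|R|$.
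\item If $\Delta$ is nonrefinable and $N \trianglelefteq G$, then $Z$ is a homogeneous $N_Z$-module. A normal subgroup of $N_Z$ which fixes a nonzero vector of $Z$ acts trivially on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the orbit sums are $R$-submodules, and the inverse of the projection is $z \mapsto \sum_{g \in R/R_Z} gz$. The first statement of (ii) follows from Clifford's theorem and the primitivity of $G_Z$. The second follows from the first, because the fixed space of a normal subgroup is a submodule.
\end{proof}

For the rest of this section $\Gamma$ is nonrefinable. Let $X_\alpha$ be the fixed space of $C_\alpha$ on $V$. The $C_\alpha$ form a finite conjugacy class of subgroups, so none of them properly contains another. Lemma \ref{lemma:basic}(ii), applied to $\Gamma$ and $M$, therefore gives
\begin{equation}\label{eq:X}
X_\alpha = \bigoplus_{\beta \,:\, C_\beta = C_\alpha} W_\beta.
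\end{equation}

\begin{lemma}\label{lemma:regular}
Let $\Delta$ be a nonrefinable system, and suppose that each $W_\alpha$ is contained in a $C_\alpha$-orbit sum of $\Delta$. Let $O$ be an $M$-orbit on $\Delta$ and let $Z \in O$. Then the sum of the members of $O$ is $V_B$ for some block $B$. For each $\alpha \in B$ we have $\dim (X_\alpha \cap V_B) = \dim Z$, and the group induced by $C_\alpha$ on $V_B$ is transitive on $O$ with trivial stabilizers.
\end{lemma}

\begin{proof}
The members of $\Delta$ to which $W_\alpha$ projects nontrivially form a nonempty $M$-invariant set, which lies in a single $C_\alpha$-orbit. This $C_\alpha$-orbit is therefore an $M$-orbit. Thus every $W_\alpha$ lies in an $M$-orbit sum. These sums form a direct decomposition of $V$ preserved by $G$, so the one given by $O$ is $V_B$ for some block $B$. We have also shown that $C_\alpha$ is transitive on $O$ for $\alpha \in B$.

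By Lemma \ref{lemma:basic}(i), the projection $X_\alpha \cap V_B \to Z$ is injective, and its image is the fixed space of $(C_\alpha)_Z$. This image is nonzero and $(C_\alpha)_Z \trianglelefteq M_Z$, so $(C_\alpha)_Z$ is trivial on $Z$ by Lemma \ref{lemma:basic}(ii). Hence the projection is an isomorphism of $M_Z$-modules. As this holds for every point of $B$, the group $(C_\alpha)_Z$ is trivial on $X_\beta \cap V_B$ for all $\beta \in B$, and so it is trivial on $V_B$.
\end{proof}

Call a block $B$ \emph{ambiguous} if $G_B$, acting on $V_B$, has a nonrefinable system other than $\Gamma_B$. Such a block has more than one point.

\begin{lemma}\label{lemma:minimal}
Suppose that $\Omega$ is ambiguous, that no smaller block is ambiguous, and that $C_\alpha \neq 1$. Then $G$ lies in a Fourier group whose standard system is $\{X_\alpha : \alpha \in \Omega\}$.
\end{lemma}

\begin{proof}
Let $\Delta \neq \Gamma$ be a nonrefinable system. We will use the following consequence of the hypothesis.
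\begin{equation}\label{eq:star}
\text{If $\Gamma$ and a system $\Sigma$ refine a common system, then $\Gamma$ refines $\Sigma$.}
\end{equation}
Indeed, a component of the common system is $V_B$ for a block $B \neq \Omega$. Since $B$ is not ambiguous, a nonrefinable refinement of $\Sigma$ agrees with $\Gamma$ on $V_B$, and so equals $\Gamma$.

Since $C_\alpha \neq 1$, the distinct $X_\alpha$ form a system by \eqref{eq:X}. Decomposing each $X_\alpha$ into its nonzero intersections with the $C_\alpha$-orbit sums of $\Delta$ gives a refinement of this system, and $\Gamma$ refines the result by \eqref{eq:star}. So Lemma \ref{lemma:regular} applies. If $M$ had more than one orbit on $\Delta$, the orbit sums would form a system refined by both $\Gamma$ and $\Delta$, and \eqref{eq:star} would give $\Gamma = \Delta$. We conclude that each $C_\alpha$ is transitive and semiregular on $\Delta$, and that
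$$e := \dim Z = \dim X_\alpha \qquad (Z \in \Delta,\ \alpha \in \Omega).$$

Next we construct an abelian normal subgroup of $G$. Let $S$ be minimal under inclusion among the supports of nonidentity elements of $M$. Then $S \neq \Omega$, and $L = \bigcap_{\alpha \notin S} C_\alpha$ is a nontrivial normal subgroup of $M$ which is semiregular on $\Delta$. Suppose that $1 \neq L_0 \leq L$ and $L_0 \trianglelefteq M$. By the minimality of $S$ and Lemma \ref{lemma:basic}(ii), the fixed space of $L_0$ is $V_{\Omega \setminus S}$. Lemma \ref{lemma:basic}(i) now gives $k - |S| = k/|L_0|$. The same equation holds for $L$, so $L_0 = L$. Thus $L$ is a finite minimal normal subgroup of $M$, and it is trivial on exactly $k/|L|$ components of $\Gamma$.

Let $L_1, \ldots, L_r$ be the $G$-conjugates of $L$, which correspond to the images of $S$ under $K$. They commute with one another, and by double counting each $C_\alpha$ contains exactly $r/|L|$ of them.

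Suppose that $L$ is nonabelian, so that it has trivial centre. Fix $\alpha$, and let $P$ be the product of those $L_i$ which are not contained in $C_\alpha$. Each of these meets $C_\alpha$ trivially, so $P$ centralizes $C_\alpha$. The kernel of the action of $P$ on $\Delta$ is normal in $M$ and meets each $L_i$ trivially, so it lies in the centre of $P$, which is trivial. Since $P$ centralizes a transitive group, it is semiregular on $\Delta$, and therefore fixes a nonzero vector. By Lemma \ref{lemma:basic}(ii), we have $P \leq C_\beta$ for some $\beta$. Then $r - r/|L| \leq r/|L|$, so $|L| \leq 2$, a contradiction.

Hence $N = L_1 \cdots L_r$ is a finite elementary abelian normal $p$-subgroup of $G$, for some prime $p$. It fixes no nonzero vector, so $p \neq \operatorname{char} \F$.

We claim that $N$ is transitive on $\Delta$. The $N$-module $V$ is not homogeneous, since $L$ is trivial on some components of $\Gamma$ and not on others. So its homogeneous components form a system, which $\Gamma$ refines by Lemma \ref{lemma:basic}(ii). The nonzero intersections of these homogeneous components with the $N$-orbit sums of $\Delta$ form another refinement of the same system. By \eqref{eq:star}, each $W_\alpha$ lies in an $N$-orbit sum. If there were more than one such sum, a second use of \eqref{eq:star} would give $\Gamma = \Delta$. This proves the claim.

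Fix $Z \in \Delta$. Since $N$ is abelian and transitive, the members of $\Delta$ are isomorphic $N_Z$-modules. So $V$ is a faithful homogeneous $N_Z$-module. Also $N_Z \neq 1$, because $N$ fixes no nonzero vector. It follows that $N_Z = \langle \zeta \rangle$ has order $p$, and that $\F[\zeta] \subseteq \operatorname{End}(V)$ is a field, which we identify with $\E$.

Write $N = \langle \zeta \rangle \times N_1$ and $A = \operatorname{Hom}(N_1, \F_p)$. As $N_1$ is regular on $\Delta$, we have $V \cong \E[N_1] \otimes_\E Z$. Therefore $V = \bigoplus_{x \in A} Y_x$, where $n \in N_1$ acts on $Y_x$ as $\zeta^{x(n)}$, and each projection $Z \to Y_x$ is an $\E$-linear isomorphism. The $Y_x$ are the homogeneous components of $N$, and $N$ acts on them with distinct kernels. By \eqref{eq:X}, each $X_\alpha$ is contained in some $Y_x$, and equality holds since both have dimension $e$.

Finally, put $U = Z$ and write $u v_x$ for the projection of $u \in U$ to $Y_x$. For $n \in N_1$ we have $nu = \sum_x \zeta^{x(n)} u v_x$. Thus $\{Y_x : x \in A\}$ is the standard system and $\Delta$ is the dual system. By Lemma \ref{lemma:fourier}, we have $G \leq \Phi(|A|, e)$.
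\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Suppose that there is a second nonrefinable system. Choose an ambiguous block $B$ of least size. If (b) fails for $B$, then Lemma \ref{lemma:minimal}, applied to $G_0$ and $\Gamma_B$, gives (a).

Conversely, in both cases $G_0$ has a system which is not refined by $\Gamma_B$; in case (a) we take the dual system. The $G$-translates of its components form a system for $G$ which is not refined by $\Gamma$, and any nonrefinable refinement of this differs from $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $X_\alpha = W_\alpha$ by \eqref{eq:X}. Let $\Delta$ be a nonrefinable system. By Lemma \ref{lemma:basic}(i), the space $W_\alpha$ is the direct sum of its intersections with the $C_\alpha$-orbit sums of $\Delta$. The stabilizer $G_\alpha$ normalizes $C_\alpha$, so it permutes these intersections. As $G_\alpha$ is primitive on $W_\alpha$, only one of them is nonzero.

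Lemma \ref{lemma:regular} now shows that the components of $\Delta$ have dimension $d$, so $|\Delta| = k$. In the notation of that lemma, the group induced by $C_\alpha$ on $V_B$ has order $|O| = |B|$. If $|B| = 1$, then $\Delta$ and $\Gamma$ share a component and are equal. This proves (i).

For (ii), a system of Fourier type is not unique, by Theorem \ref{thm:reduction}(a). Conversely, suppose that $\Gamma$ is not unique. Let $B$ be an ambiguous block of least size, and let $G_0$ be the group induced by $G_B$ on $V_B$. The system $\Gamma_B$ is separated for $G_0$, because the image of $M$ already acts on its components with distinct kernels. By Lemma \ref{lemma:minimal}, we have $G_0 \leq \Phi(|B|, d)$ with standard system $\Gamma_B$. Identifying the translates of $V_B$ with $V_B$ by elements of $G$ gives $G \leq G_0 \wr S_{k/|B|}$, so $\Gamma$ has Fourier type $|B|$.
\end{proof}

\section{Elements of small support}\label{section:support}

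We turn to Theorem \ref{thm:support}, so $\Gamma$ is now an arbitrary system. The main work is in the case where $K$ is primitive, and it requires two lemmas.

\begin{lemma}\label{lemma:classsum}
Let $P \leq \GL(V)$ be a finite group which permutes the components of $\Gamma$. Let $D \subseteq P$ be a set of involutions which is invariant under conjugation by $P$ and by $G$. If $\alpha \neq \beta$, then the number of $x \in D$ with $x W_\alpha = W_\beta$ is not $1$.
\end{lemma}

\begin{proof}
The element $c = \sum_{x \in D} x$ is central in $\mathbb{Z}[P]$. In an irreducible complex representation with character $\chi$ it acts as the algebraic integer $c_\chi = \sum_{x \in D} \chi(x)/\chi(1)$, which is rational since $D$ consists of involutions. Hence $\prod_\chi (c - c_\chi) = 0$ in $\mathbb{Z}[P]$. The image of $c$ in $\operatorname{End}(V)$ lies in the division ring $\operatorname{End}_G(V)$, so it is one of the scalars $c_\chi$. If exactly one $x \in D$ took $W_\alpha$ to $W_\beta$, then the block of $c$ from $W_\alpha$ to $W_\beta$ would be nonzero.
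\end{proof}

Write $\fpr(t)$ for the proportion of points fixed by a permutation $t$. Burness and Guralnick \cite[Theorems 1 and 4]{BG} list the finite primitive groups containing a nonidentity element with $\fpr(t) > 1/3$. We need the following part of their result.

\begin{lemma}\label{lemma:BG}
Let $K$ be a primitive group on a finite set $\Omega$, and let $t \in K$ have prime order, with $\fpr(t) > 2/5$. Then either
\begin{enumerate}[\normalfont (A)]
\item $K$ is an affine group on $\Omega = \F_2^n$, and $t$ is conjugate to a linear transvection,
\end{enumerate}
or $\operatorname{soc}(L)^r \leq K \leq L \wr S_r$ in product action on $\Omega = \Lambda^r$, where $r \geq 1$, the group $K$ is transitive on the $r$ factors, $t \in L^r$, and the action of $L$ on $\Lambda$ is one of the following:
\begin{enumerate}[\normalfont (A)]
\setcounter{enumi}{1}
\item $S_n$ on $s$-subsets, with $n \geq 5$ and $1 \leq s < n/2$;
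\item $S_n$ on partitions into two parts of size $n/2$, with $n \geq 6$;
\item $\Sp_n(2)$ on nonzero vectors or on the quadratic forms of one type, or $\Orth_n^{\pm}(2)$ on nonzero singular vectors or on nonsingular vectors, with $n \geq 6$;
\item $\SL_n(2)$ on nonzero vectors, with $n \geq 3$.
\end{enumerate}
In cases {\normalfont (C)--(E)}, and in case {\normalfont (B)} with $n - s \leq 4$, the element $t$ has exactly one nontrivial coordinate, this coordinate is a transposition or a transvection, and $\fpr(t) \leq 3/5$.
\end{lemma}

\begin{proof}
The list is read off from \cite[Theorems 1 and 4, Table 2]{BG}. We regard $\operatorname{U}_4(2).2 \cong \operatorname{SO}_5(3)$, in degrees $27$ and $36$, as $\Orth_6^-(2)$. In the other almost simple groups listed there, namely $\operatorname{M}_{22}{:}2$ and the groups over $\F_3$, the minimal degree is at least $3/5$ of the degree. An element of $L \wr S_r$ outside $L^r$ has fixed point ratio at most $1/|\Lambda| \leq 1/5$, so $t \in L^r$.

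Since $(3/5)^2 < 2/5$, it suffices to prove the last statement for $r = 1$. In case (B) we have $(n,s) = (5,1)$, $(5,2)$, $(6,2)$ or $(7,3)$. A transposition then has ratio $3/5$, $2/5$, $7/15$ or $3/7$, and every other nonidentity element has ratio at most $2/5$. Case (C) is \cite[Theorem 1(i)(b)]{BG}, and the actions on all nonzero vectors are clear.

For the remaining actions, let $Q$ be a nondegenerate quadratic form on $\F_2^n$ and let $R$ be a subspace. A character sum shows that the number of vectors of $R^\perp$ on which $Q$ takes a given value is
$$\frac{1}{|R|} \Big( 2^{n-1} \pm 2^{n/2-1} \sum_{v \in R} (-1)^{Q(v)} \Big),$$
where the sign does not depend on $R$. So for $n \geq 6$, a hyperplane contains at most $4/7$ of the vectors with this value, and a subspace of codimension $2$ contains at most $5/14$ of them. Omitting the zero vector does not increase these proportions. This deals with $\Orth_n^\pm(2)$. It also deals with the action on forms: if $t$ fixes $Q \in \Lambda$, then $v \mapsto Q + (\,\cdot\,, v)^2$ is a $t$-equivariant bijection from the zeros of $Q$ to $\Lambda$.
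\end{proof}

\begin{proposition}\label{prop:primitive}
Suppose that $K$ is primitive. Let $1 \neq g \in G$ satisfy $|\supp(g)| < 3k/5$, and let $N$ be the normal closure of $g$ in $G$. Then some nonidentity element of $N \cap M$ acts trivially on a component of $\Gamma$.
\end{proposition}

\begin{proof}
Suppose not. Writing $\bar{x}$ for the image of $x \in G$ in $K$, we have:
\begin{equation}\label{eq:rigid}
\text{if $x, y \in N$ agree on some component and $\bar{x} = \bar{y}$, then $x = y$.}
\end{equation}
In particular $\langle g \rangle$ embeds in $K$. Replacing $g$ by a nontrivial power preserves our assumptions, so we may take $g$ and $\bar{g}$ to have prime order. For $z \in M$, the commutator $[g,z]$ lies in $N \cap M$ and is supported in $\supp(g)$, so it is trivial. Therefore $N \cap M$ is central in $N$, and the derived subgroup of $N$ is finite by Schur's theorem.

Let $D$ be the conjugacy class of $g$ in $G$. For $x \in D$ put $T(x) = \Omega \setminus \supp(x)$, a set of more than $2k/5$ fixed points of $\bar{x}$. Thus Lemma \ref{lemma:BG} applies to $\bar{g}$.

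\smallskip
\emph{Case 1: {\normalfont (B)} with $n - s \geq 5$.} The image of $N$ contains $A_n^r$, the unique minimal normal subgroup of $K$. Let $E_i$ be the derived subgroup of the preimage in $N$ of the $i$th factor. The $E_i$ are perfect central extensions of $A_n$, they commute with one another, and $G$ permutes them transitively.

Write $\bar{g} = (g_1, \ldots, g_r)$, where we may assume that $g_1 \neq 1$. Fewer than a quarter of the $s$-subsets contain all the points moved by $g_1$. So there is $\alpha = (\alpha_1, \ldots, \alpha_r) \in T(g)$ such that $g_1$ acts nontrivially on the complement $J$ of $\alpha_1$. Let $Y$ be the preimage of $\Alt(J)$ in $E_1$. Then $Y$ stabilizes $W_\alpha$ and is normalized by $g$. The subgroup $R = [g,Y]$ of $Y$ acts trivially on $W_\alpha$, and it maps onto $\Alt(J)$ since $|J| \geq 5$. By \eqref{eq:rigid} we have $R \cap M = 1$, so $Y = Z(E_1) \times R$.

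We show that $Z(E_1) = 1$. The Schur multiplier of $A_n$ has order $6$ for $n = 6, 7$ and order $2$ otherwise, and in the double cover the lifts of a double transposition have order $4$; see \cite{Atlas}. The existence of $R$ therefore shows that $|Z(E_1)|$ is odd. Suppose that $|Z(E_1)| = 3$, so that $(n,s)$ is $(6,1)$, $(7,1)$ or $(7,2)$. The Sylow $3$-subgroups of $E_1$ are nonabelian, which excludes $(7,1)$, since there $Y \cong Z(E_1) \times A_6$. It also shows that lifts of two disjoint $3$-cycles have a commutator generating $Z(E_1)$. Consequently odd permutations invert $Z(E_1)$, and so $g_1$ is even. Now $\fpr(g_1) > 2/5$ forces $(n,s) = (6,1)$, with $g_1$ a $3$-cycle. The element $g$ acts on $E_1$ as a lift of $g_1$ does. Conjugating by a lift of a disjoint $3$-cycle, we see that the three elements of $gZ(E_1)$ lie in $D$. The corresponding sets $T(x)$ are pairwise disjoint by \eqref{eq:rigid}, and each has more than $2k/5$ points, which is impossible.

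Thus we may identify $E = E_1 \cdots E_r$ with $A_n^r$. Conjugating $R$, we find that for every $i$ and every $\alpha \in \Omega$, the pointwise stabilizer of $\alpha_i$ in $E_i$ is trivial on $W_\alpha$. For $\sigma \in S_n^r$, define $\hat{\sigma} \in \GL(V)$ to act on $W_\alpha$ as any element of $E$ whose $i$th coordinate agrees with $\sigma_i$ at each point of $\alpha_i$, for all $i$. Such elements exist, and the choice does not matter. The map $\sigma \mapsto \hat{\sigma}$ is a homomorphism, the element $\hat{\sigma}$ induces $\sigma$ on $\Omega$, and conjugation by $h \in G$ takes $\hat{\sigma}$ to the image of $\bar{h} \sigma \bar{h}^{-1}$. The images of the transpositions of the $r$ factors now contradict Lemma \ref{lemma:classsum}, since such a transposition is determined by any point of $\Omega$ that it moves together with the image of that point.

\smallskip
In all remaining cases $g$ is an involution and $\fpr(\bar{g}) \leq 3/5$. If $x, y \in D$ and $\bar{x} = \bar{y}$, then $T(x)$ and $T(y)$ must meet, so $x = y$ by \eqref{eq:rigid}. Hence $D$ maps bijectively onto its image $\bar{D}$ in $K$. It follows that $N$ is finite, that $T(x)$ is invariant under $C_K(\bar{x})$, and that two elements of $D$ commute whenever their images do.

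\smallskip
\emph{Case 2: {\normalfont (B)} with $n - s \leq 4$, {\normalfont (C)}, or {\normalfont (D)}.} In these actions, at most one transposition or transvection of $L$ takes a given point of $\Lambda$ to a given different point. For subsets and partitions this is clear. For the transvection $u \mapsto u + (u,v)v$, the difference of the two points is $v$ in the actions on vectors, and $(\,\cdot\,,v)^2$ in the actions on forms. So $D \subseteq N$ contradicts Lemma \ref{lemma:classsum}.

\smallskip
In the last two cases we write $t_{f,v}$ for the map $u \mapsto u + f(u)v$ on $\F_2^n$.

\smallskip
\emph{Case 3: {\normalfont (E)}.} Here $\bar{D}$ consists of all transvections of all $r$ factors. Let $D_i \subseteq D$ correspond to the $i$th factor, and let $x_{f,v} \in D_1$ be the lift of $t_{f,v}$. Fix the last $r-1$ coordinates arbitrarily, and write $W_u$ for the component with first coordinate $u$.

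The centralizer of $t_{f,v}$ in $L$ has two orbits on its fixed points, namely $\{v\}$ and $\ker f \setminus \{0,v\}$. Since $|T(x_{f,v})| > 2k/5$, the element $x_{f,v}$ is trivial on $W_u$ for all $u$ in the second orbit, and also on $W_v$ if $n = 3$. So if $f \neq f'$ are nonzero linear forms vanishing at $v$, then $x_{f,v}$, $x_{f',v}$ and $x_{f+f',v}$ are trivial on a common component. By \eqref{eq:rigid},
\begin{equation}\label{eq:add}
x_{f,v}\, x_{f',v} = x_{f+f',v}.
\end{equation}
Choose $w \in \ker f \setminus \{0,v\}$ and a linear form $h$ with $h(v) = 0$ and $h(w) = 1$. Then $x_{f,w}$ is trivial on $W_v$ and conjugates $x_{h,v}$ to $x_{h+f,v}$. These two involutions therefore agree on $W_v$, and their product $x_{f,v}$ is trivial on $W_v$. We conclude that every element of $D$ is trivial on each component that it stabilizes.

For $u \neq u'$, let $\theta_{u,u'} : W_u \to W_{u'}$ be the restriction of an element of $D_1$ taking $u$ to $u'$. By \eqref{eq:add} this does not depend on the element chosen, and $\theta_{u',u} = \theta_{u,u'}^{-1}$. If $u, u', u''$ are linearly independent, choose $y \in D_1$ taking $u$ to $u'$, and $x \in D_1$ fixing $u$ and taking $u'$ to $u''$. Then $xyx^{-1} \in D_1$ agrees with $xy$ on $W_u$, so
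$$\theta_{u,u''} = \theta_{u',u''}\, \theta_{u,u'}.$$
The same identity follows for the three nonzero vectors of a plane, by factoring each map through $W_w$ for a vector $w$ outside the plane.

Hence the stabilizer of $W_u$ in $N_1 = \langle D_1 \rangle$ is trivial on $W_u$. In the same way, with $N_i = \langle D_i \rangle$, the group $(N_i)_\alpha$ is trivial on $W_\alpha$ for all $i$ and $\alpha$. Then $N_\alpha = (N_1)_\alpha \cdots (N_r)_\alpha$ is trivial on $W_\alpha$. By Lemma \ref{lemma:basic}(i), the normal subgroup $N$ fixes a nonzero vector, a contradiction.

\smallskip
\emph{Case 4: {\normalfont (A)}.} Each element of $\bar{D}$ is a map $t_{f,v}$, where $f$ is a nonconstant affine function invariant under translation by $v$. Let $x_{f,v} \in D$ be its lift. The translations which centralize $t_{f,v}$ are transitive on $f^{-1}(0)$, so $T(x_{f,v}) = f^{-1}(0)$. The other translations conjugate $t_{f,v}$ to $t_{f+1,v}$, which commutes with it. Thus
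$$y_{f,v} = x_{f,v}\, x_{f+1,v}$$
is an involution inducing the translation by $v$, and it commutes with every element of $G$ that induces a translation. The $y_{f,v}$ therefore form a finite $G$-invariant set of commuting involutions. To contradict Lemma \ref{lemma:classsum}, it is enough to show that $y_{f,v}$ depends only on $v$.

Let $t_{f,v}, t_{f',v} \in \bar{D}$, where we may assume that $f$ and $f'$ are linear and distinct. We claim that $t_{f+f',v} \in \bar{D}$. The linear elements of $\bar{D}$ generate a normal subgroup $P$ of the stabilizer of $0$ in $K$, which is irreducible. So $\F_2^n$ is a direct sum of irreducible $P$-modules $U_j$. A transvection in $P$ is nontrivial on just one summand, the one containing its centre. Hence $P$ is a direct product of irreducible groups $P_j \leq \SL(U_j)$ generated by transvections. By McLaughlin's theorem \cite{McLaughlin}, such a group over $\F_2$ either equals $\SL(U_j)$ or preserves a nondegenerate alternating form. For the summand containing $v$, the group $P_j$ has two transvections with the same centre, so it preserves no such form. Thus $P_j = \SL(U_j)$, all its transvections are conjugate, and the claim follows.

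Comparing both sides on $W_0$ shows that \eqref{eq:add} holds here too. Choose $u$ with $f(u) = f'(u) = 1$. Then $x_{f+f',v}$, $x_{f+1,v}$ and $x_{f'+1,v}$ are trivial on $W_u$. So $y_{f,v}$ and $y_{f',v}$ agree on $W_u$, and they are equal by \eqref{eq:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Let $g \in G$ have support of size $m$. Note that for $z \in M$, the commutator $[g,z]$ lies in $M$ and is supported in $\supp(g)$.

Suppose that $\Gamma$ is not separated. The classes of the relation $C_\alpha = C_\beta$ are then blocks with more than one point. Inside one of them choose a block $B$ which is minimal subject to $|B| > 1$. Then $G_B$ is primitive on $B$, and
\begin{equation}\label{eq:union}
\text{the support of each element of $M$ is a union of translates of $B$.}
\end{equation}
Let $N$ be the normal closure of $g$ in $G$. Since $m < 3|B|/5$, the element $g$ stabilizes every translate of $B$, and by \eqref{eq:union} it centralizes $M$. So $N$ has both properties as well. Also $g \notin M$, and we may assume that $g$ moves a point of $B$.

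Apply Proposition \ref{prop:primitive} to the group induced by $G_B$ on $V_B$. We obtain an element $x$ of the normal closure of $g$ in $G_B$ which fixes every point of $B$, and which satisfies
\begin{equation}\label{eq:proper}
\emptyset \neq \supp(x) \cap B \neq B.
\end{equation}

Suppose first that $G_B$ induces an affine group on $B$. A nonidentity affine map moves at least half of the points, so $g$ cannot move points in two different translates of $B$. Thus $g$ and its $G_B$-conjugates fix every point outside $B$. Then $x \in M$, and \eqref{eq:proper} contradicts \eqref{eq:union}.

Otherwise, let $S$ be a minimal normal subgroup of $K$ contained in the image of $N$. It induces a nontrivial normal subgroup of the primitive group on $B$. So $S$ is transitive on $B$ and nonabelian, and it is a direct product of nonabelian simple groups. Let $S_1$ be the product of those simple factors which act nontrivially on $B$. Then $S_1$ is faithful and transitive on $B$, and is normalized by $\bar{x}$. As $\bar{x}$ is trivial on $B$, it centralizes $S_1$. Let $P$ be the preimage of $S_1$ in $N$. The map $y \mapsto [x,y]$ takes $P$ into the central subgroup $N \cap M$ of $N$, so it is a homomorphism, and the derived subgroup of $P$ centralizes $x$. This derived subgroup is transitive on $B$ and preserves $\supp(x)$, contrary to \eqref{eq:proper}. This proves (i).

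For (ii), we may assume that $g \in M$. Indeed, if $g$ takes $\alpha$ to $\beta \neq \alpha$, then it conjugates $C_\alpha$ to $C_\beta \neq C_\alpha$, and we can replace $g$ by a nontrivial commutator $[g,z]$ with $z \in M$. By Theorem \ref{thm:main}, it remains to show that if $\Gamma$ has Fourier type $q = p^a$, then $q = 2m$. On each of the $k/q$ factors, $g$ acts as in \eqref{eq:phi} with $\tau = 1$. Since $m < 3q/5$, it is trivial on some component of the factor, so $h$ is a power of $\zeta$. The support of $g$ in this factor is therefore empty or the complement of an affine hyperplane, which has size $q(1 - 1/p)$. Now $m < 3q/5$ forces $p = 2$ and allows only one factor to contribute. Hence $m = q/2$.

Finally, consider the groups of Example \ref{example:sharp}. They have $m \leq 3b/5$ and are not separated, so $m = 3b/5$ by (i). They have a second nonrefinable system, although $2m$ is divisible by $3$. So both conclusions fail for them.
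\end{proof}

\section{Applications}\label{section:applications}

We first recover \cite[Theorem 1.1]{KL}. Let $G = H \wr K$, with $H$ nontrivial, irreducible and primitive. For $\alpha \in B$, the group induced by $C_\alpha$ on $V_B$ is $H^{|B|-1}$. By Theorem \ref{thm:main}(i), a second nonrefinable system requires a block $B$ with
$$|H|^{|B|-1} = |B| > 1,$$
and this forces $|H| = |B| = 2$. Conversely, if $|H| = 2$ and $K$ has blocks of size $2$, then $\Gamma$ has Fourier type $2$. A single element of the base group is in fact enough for a result of this kind.

\begin{corollary}
Let $\Gamma$ be nonrefinable, and suppose that some nonidentity element of $G$ acts trivially on all but one of the components. Then $\Gamma$ is the only nonrefinable system for $G$, except when $\operatorname{char} \F \neq 2$ and $\Gamma$ has Fourier type $2$.
\end{corollary}

\begin{proof}
This is Theorem \ref{thm:support} with $m = 1$. The classification of finite simple groups is not needed here, since an element with support $\{\alpha\}$ lies in $C_\beta \setminus C_\alpha$ for all $\beta \neq \alpha$, so $\Gamma$ is separated.
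\end{proof}

When $K$ is primitive, we obtain uniqueness among all systems.

\begin{corollary}\label{cor:primitive}
Let $\Gamma$ be nonrefinable, let $K$ be primitive, and suppose that $C_\alpha \neq 1$. Then $\Gamma$ is the only system of imprimitivity for $G$, except when it has Fourier type $k$. In that case $K$ is affine and $|C_\alpha| = k$.
\end{corollary}

\begin{proof}
The $C_\alpha$ have trivial intersection, so they are not all equal. Since $K$ is primitive, they are pairwise distinct, and $\Gamma$ refines no other system. Now apply Theorem \ref{thm:main}.
\end{proof}

For example, the complex reflection group $G(e,f,k)$ with $e \geq 2$ and $k \geq 3$ has $|C_\alpha| = e^{k-1}/f > 1$. This equals $k$ only for $G(3,3,3)$ and $G(2,2,4)$, which are the known exceptions in rank at least $3$ \cite[Lemma 2.7]{Cohen}.

We end by removing the primitivity of $H$ from the theorem of Korhonen and Li. This has a short direct proof.

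\begin{proposition}\label{prop:wreath}
Let $H \leq \GL_d(\F)$ be irreducible with $|H| > 2$, let $K \leq S_k$ be transitive with $k > 1$, and let $\Gamma$ be the system defining $G = H \wr K$. Then every system $\Delta$ for $G$ either refines $\Gamma$ or is refined by $\Gamma$.
\end{proposition}

\begin{proof}
Let $H_\alpha$ be the factor of the base group $M$ acting on $W_\alpha$, so that $M = H_\alpha \times C_\alpha$. Let $Z \in \Delta$. As $G$ is transitive on $\Delta$, it suffices to show that $Z$ is a sum of components of $\Gamma$ or lies in one of them. The $W_\alpha$ are pairwise nonisomorphic irreducible $M$-modules, so the first alternative holds if $M$ stabilizes $Z$. We may therefore assume that some $H_\alpha$ moves $Z$.

For $g \in H_\alpha$ and $h \in C_\alpha$ we have $(g-1)(h-1) = 0$, so
\begin{equation}\label{eq:four}
z + ghz = gz + hz \qquad (z \in Z).
\end{equation}
If exactly one of $g$ and $h$ stabilizes $Z$, then projecting \eqref{eq:four} to $Z$ shows that it fixes $Z$ pointwise. In particular, if $C_\alpha$ stabilizes $Z$, then $Z \leq W_\alpha$ and we are done.

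Otherwise, fix $h \in C_\alpha$ moving $Z$, and fix $0 \neq z \in Z$. If $g \in H_\alpha$ stabilizes $Z$, then $gz = z$. If it does not, then projecting \eqref{eq:four} to $Z$ gives $ghz = -z$, and so $gz = -hz$. Thus the $H_\alpha$-orbit of $z$ consists of two vectors. Their difference $w$ is a nonzero vector of $W_\alpha$, and every element of $H_\alpha$ takes $w$ to $\pm w$. By irreducibility $|H| \leq 2$, a contradiction.
\end{proof}

So for $|H| > 2$, the systems of $H \wr K$ are exactly those arising from block systems of $K$ and those obtained by repeating a system of $H$ in every factor. In particular, if $H$ is imprimitive, then the nonrefinable systems of $H \wr K$ are in bijection with those of $H$.

\begin{thebibliography}{9}

\bibitem{BG}
T. C. Burness and R. M. Guralnick, \emph{Fixed point ratios for finite primitive groups and applications}, Adv. Math. \textbf{411} (2022), 108778; arXiv:2112.03967.

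\bibitem{Cohen}
A. M. Cohen, \emph{Finite complex reflection groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 379--436.

\bibitem{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{KL}
M. Korhonen and C. H. Li, \emph{Systems of imprimitivity for wreath products}, arXiv:2105.03080 (2021).

\bibitem{Lewis}
M. L. Lewis, \emph{Inducing characters of prime power degree}, Osaka J. Math. \textbf{37} (2000), 735--744.

\bibitem{McLaughlin}
J. McLaughlin, \emph{Some subgroups of $\SL_n(\F_2)$}, Illinois J. Math. \textbf{13} (1969), 108--115.

\bibitem{Suprunenko}
D. A. Suprunenko, \emph{Matrix groups}, Translations of Mathematical Monographs, vol. 45, American Mathematical Society, 1976.

\bibitem{Taylor}
D. E. Taylor, \emph{Systems of imprimitivity for rank two quaternionic reflection groups}, arXiv:2510.22134 (2025).

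\bibitem{Waldron}
S. Waldron, \emph{The quaternionic systems of imprimitivity for the reflection groups of rank two}, arXiv:2601.17075 (2026).

\end{thebibliography}

\end{document}
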